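\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\G}{{\boldsymbol{G}}}
\newcommand{\tG}{{\tilde{\boldsymbol{G}}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dom}{\mathcal{D}}
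\newcommand{\fdom}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HP}{\mathfrak{h}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The domain of Pauli-Fierz operators]{The domain of Pauli-Fierz type operators:
necessary and sufficient conditions on the coupling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the Dirichlet realization of a Pauli-Fierz type operator has the same domain as the
uncoupled operator. On arbitrary open sets and for singular exterior potentials, we give a necessary
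and sufficient condition within a class of coupling functions that contains all bounded ones with
bounded divergence. In particular, the ultraviolet hypothesis in the theorems of Hiroshima,
Hasler and Herbst, and Matte can be dropped, their infrared hypothesis on the coupling function is
necessary, and the one on its divergence is not. On the whole space in dimension at most three, with
no classical vector potential and a uniformly locally square-integrable potential, the
characterization covers all locally square-integrable coupling functions. We also identify the domain
for singular coupling functions, such as those of cavities with reentrant corners, for which it differs
from the uncoupled one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-intro}

\noindent
Pauli-Fierz operators are the Hamiltonians of non-relativistic particles that are minimally coupled to
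a quantized radiation field. Unless the coupling is weak, the interaction is not a small perturbation.
Nevertheless it leaves the domain unchanged, provided that the coupling function is bounded in the
position variable and sufficiently regular at low and at high frequencies
\cite{HH,Hir02,Kus,M17}. The purpose of this article is to replace these sufficient conditions by
conditions that are also necessary. We further describe the domain in situations where it does change.
This happens for cavities with inward pointing edges or corners, whose electromagnetic modes can be
unbounded \cite{CD}. It was pointed out in \cite{M21} that such cavities are outside the scope of the
known domain theorems.

We now explain the setting and the results. Let $\nu,s\in\NN$ and let $\Lambda\subset\RR^\nu$ be open
and non-empty. The one-boson space $\HP:=L^2(\cM,\mu)$ is separable, $\mu$ is $\sigma$-finite, and the
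dispersion relation $\omega:\cM\to(0,\infty)$ is measurable. We write $\sF$ for the bosonic Fock space
over $\HP$ and put $\sK:=\CC^s\otimes\sF$ and $\sH:=L^2(\Lambda,\sK)$. For every coupling function
$\G\in L^2_\loc(\Lambda,\HP^\nu)$, quadratic forms provide a Dirichlet realization $H^\G$ in $\sH$ of
\[
\frac12(-i\nabla-\V{A}-\vp(\G))^2+V+\Hf,\qquad \Hf:=\Id\Gamma(\omega).
\]
The exterior potentials are as general as in \cite{M17}. Thus $\V{A}$ is locally square-integrable,
and $V=V_+-V_-$ with a locally integrable $V_+\ge0$ and a form-small, possibly matrix-valued $V_-$.
We denote by $T^\G$ the analogous operator without $\Hf$, and by $S$ the Dirichlet-Schr\"odinger
operator with potentials $\V{A}$ and $V$, normalized so that $S\ge1$. Precise definitions are given in
Sect.~\ref{sec-ham}.

The most general earlier result known to us is due to Matte \cite[Thm.~5.7]{M17}. It states that
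$\dom(H^\G)=\dom(H^0)$, if
\begin{equation}\label{hypMatte}
\G\in L^\infty(\Lambda,\fdom(\omega^{-1}+\omega)^\nu),\qquad
q:=\Div\G\in L^\infty(\Lambda,\fdom(\omega^{-1})).
\end{equation}
Our main result, Thm.~\ref{thm-main}, says that $\dom(H^\G)=\dom(H^0)$ holds \emph{if and only if}
\begin{equation}\label{IR}
\omega^{-1/2}\G\in L^\infty(\Lambda,\HP^\nu)
\end{equation}
and there is a constant $C$ such that
\begin{equation}\label{DIV}
\int_\Lambda|\SP{h}{q_{\V{x}}}|^2|f(\V{x})|^2\Id\V{x}\le C\|\omega^{1/2}h\|^2\|Sf\|\|f\|,
\quad h\in\fdom(\omega),\ f\in\dom(S).
\end{equation}
The equivalence is proved under two relative bounds on $\G$ and $q$, which are satisfied whenever
\begin{equation}\label{hypbdd}
\G\in L^\infty(\Lambda,\HP^\nu),\qquad q\in L^\infty(\Lambda,\HP).
\end{equation}
Under \eqref{hypbdd}, only essential self-adjointness on a smaller domain was known; see \cite{Fal}
and \cite[Thm.~5.5]{M17}. Compared with \eqref{hypMatte}, no condition on $\omega^{1/2}\G$ is left,
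the functions $\G$ and $q$ may be unbounded, and $q_{\V{x}}$ need not belong to $\fdom(\omega^{-1})$
for any $\V{x}$.

If $\Lambda=\RR^\nu$ with $\nu\le3$, $\V{A}=0$, and $V_\pm$ are uniformly locally square-integrable,
then the two relative bounds are themselves necessary. In this case Thm.~\ref{thm-R3} characterizes
the equality of domains among \emph{all} $\G\in L^2_\loc(\RR^\nu,\HP^\nu)$, and \eqref{DIV} becomes a
Morrey condition.

If \eqref{IR} fails, then neither of the two domains contains the other (Lem.~\ref{lem-nec}). For a
large class of singular $\G$, and without any infrared condition, Thm.~\ref{thm-sep} shows that we
still have
\begin{equation}\label{sep}
\dom(H^\G)=\dom(T^\G)\cap\dom(\Hf).
\end{equation}
This applies to Coulomb systems in cavities with non-smooth boundaries (Ex.~\ref{ex-cavity}).
Neumann realizations are not considered here.

The first proofs of the equality of domains at arbitrary coupling are due to Hiroshima
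\cite{Hir00,Hir02} and use functional integration. Hasler and Herbst \cite{HH} gave an operator
theoretic proof, which Ku{\ss}maul \cite{Kus} has recently shortened for the standard model. These
papers treat $\Lambda=\RR^\nu$ and assume that $\omega\G$ is bounded. The arguments of
\cite{HH,Kus,M17} commute the field energy with $\vp(\G)$, which is where positive powers of $\omega$
enter. As in \cite{M17}, we test the form with $(1+\Hf)\Psi$. Before doing so we remove from $\vp(\G)$
the part that creates or annihilates a boson carrying most of the field energy, in the spirit of
paradifferential calculus \cite{Bony}. This part is bounded, and the commutators of the remainder
are controlled by $\|\G_{\V{x}}\|$ alone. The necessity of \eqref{IR} and \eqref{DIV} comes from
coherent states of large amplitude, as in the quasi-classical limit \cite{CFO}. To see that
\eqref{DIV} is sufficient we treat $\vp(q)$ as a Gaussian random potential and apply a
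dimension-free inequality of transportation-information type \cite{GLWY} to its local operator norms.

The article is organized as follows. Sect.~\ref{sec-prel} contains the Fock space estimates and the
Gaussian inequality. In Sect.~\ref{sec-ham} we define the operators and discuss diamagnetic
inequalities. The key estimate and \eqref{sep} are derived in Sect.~\ref{sec-energy}, and
\eqref{DIV} is analyzed in Sect.~\ref{sec-linear}. The main result is stated and proved in
Sect.~\ref{sec-dom}. Examples follow in Sect.~\ref{sec-ex}.

\subsubsection*{Some general notation}
Domains and form domains are denoted by $\dom(\cdot)$ and $\fdom(\cdot)$. Scalar products are
anti-linear in the first entry. Tensor products of non-closed subspaces are algebraic, and an operator
in one factor of a tensor product keeps its name on the product. Tuples of vectors carry the direct
sum scalar product. We put $Q_z:=z+[0,1)^\nu$, $z\in\ZZ^\nu$, and let $L^p_\un$ be the space of
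functions on $\Lambda$ with $\|u\|_{L^p_\un}:=\sup_z\|u\|_{L^p(\Lambda\cap Q_z)}<\infty$.
``Infinitesimally bounded'' means relatively bounded with relative bound zero. The constants $C$ may
change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prel}

\subsection{Standard facts on the Fock space}

\noindent
We abbreviate $\theta:=1+\Hf$ and $\sN:=\fdom(\Id\Gamma(1))$, and denote the vacuum by $\Omega$.
For $\psi\in\sN$, the formula $(a(k)\psi)^{(n)}:=(n+1)^{1/2}\psi^{(n+1)}(k,\cdot)$ defines an element
of $L^2(\cM,\sF)$. We have $\int\omega(k)\|a(k)\psi\|^2\Id\mu(k)=\|\Hf^{1/2}\psi\|^2$ and, for bounded
Borel functions $X$, the pull-through formula
\[
a(k)X(\theta)\psi=X(\theta+\omega(k))a(k)\psi .
\]
For $f\in\HP$, let $a(f)\psi:=\int\ol{f(k)}a(k)\psi\,\Id\mu(k)$. The field operator $\vp(f)$ is the
self-adjoint closure of $a(f)+a(f)^*$ on $\sN$. Whenever the right hand sides are finite,
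\begin{align}
\|\vp(f)\psi\|&\le2\|\omega^{-1/2}f\|\|\Hf^{1/2}\psi\|+\|f\|\|\psi\|,\label{rb1}\\
\|\vp(f)^2\psi\|&\le16\big(\|\omega^{-1/2}f\|^2\|\Hf\psi\|+\|f\|^2\|\psi\|\big).\label{rb2}
\end{align}
The first bound is standard. The second follows from
$\|\vp(f)^2\psi\|\le8\|(1+\omega^{-1})^{1/2}f\|^2\|\theta\psi\|$, see \cite[Rem.~2.10]{M17}, upon
multiplying $\omega$ by $\|\omega^{-1/2}f\|^2/\|f\|^2$. Both bounds apply to $\omega=1$ as well.

Let $\zeta(h)$ be the normalized coherent state with $a(k)\zeta(h)=h(k)\zeta(h)$. Then
\begin{equation}\label{coh1}
\SP{\zeta(h)}{\vp(f)\zeta(h)}=2\Re\SP{h}{f},\qquad
\|(\vp(f)-2\Re\SP{h}{f})\zeta(h)\|=\|f\|,
\end{equation}
\begin{equation}\label{coh2}
\|\Hf^{1/2}\zeta(h)\|=\|\omega^{1/2}h\|,\qquad
\|\Hf\zeta(h)\|^2=\|\omega^{1/2}h\|^4+\|\omega h\|^2.
\end{equation}

\subsection{A bounded correction of the field operators}

\noindent
Put
\[
r(k,t):=\frac{\omega(k)}{t+\omega(k)}\le\min\{1,\omega(k)\},\qquad k\in\cM,\ t\ge1.
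\]
By the pull-through formula,
\begin{equation}\label{basic}
\int\|r(k,\theta)^{1/2}a(k)\psi\|^2\Id\mu(k)=\|\Hf^{1/2}\theta^{-1/2}\psi\|^2\le\|\psi\|^2,
\quad\psi\in\sN.
\end{equation}
Let $m:\cM\times[1,\infty)\to\CC$ be measurable with $|m(k,t)|\le u(k)$ for some $u\in\HP$. We call
$m$ the \emph{symbol} of the operator
\[
a[m]\psi:=\int m(k,\theta)a(k)\psi\,\Id\mu(k),\quad\psi\in\sN.
\]
For bounded $X_1,X_2$, the operator $X_1(\theta)a[m]X_2(\theta)$ has the symbol
$X_1(t)m(k,t)X_2(t+\omega(k))$. The Cauchy-Schwarz inequality and \eqref{basic} show that
\begin{equation}\label{symb}
|m|\le u\,r^{1/2}\quad\Longrightarrow\quad\|a[m]\|\le\|u\|.
\end{equation}
In this case we extend $a[m]$ to $\sF$. In particular, we may define
\[
b(f):=a[\ol{f}r],\qquad\beta(f):=b(f)+b(f)^*,\qquad|f|_*:=\|\min\{1,\omega\}^{1/2}f\|.
\]
The map $f\mapsto\beta(f)$ is real linear, and $\|b(f)\|\le|f|_*\le\|f\|$.

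\begin{lemma}\label{lem-beta}
For all $f,g\in\HP$ and $\phi,\psi\in\sN$,
\[
|\SP{\vp(f)\phi}{\beta(g)\psi}-\SP{\beta(g)\phi}{\vp(f)\psi}|\le6|f|_*|g|_*\|\phi\|\|\psi\|.
\]
\end{lemma}

\begin{proof}
By density in $\sN$ it suffices to consider vectors with finitely many bosons. Write
$r_k:=r(k,\theta)$, and let $b_k$ have the symbol $(l,t)\mapsto\ol{f(l)}r(l,t+\omega(k))$. Then
$\|b_k\|\le|f|_*$ by \eqref{symb}, and $b_ka(k)\psi=a(k)b(f)\psi$. The identity
$r(k,t+\omega(l))-r(k,t)=-r(k,t)r(l,t+\omega(k))$ shows that $[a(f),r_k]=-r_kb_k$, whence
$[a(f)^*,r_k]=b_k^*r_k$. With the canonical commutation relations we obtain
\begin{align*}
[a(f),b(g)]\psi&=-b(g)b(f)\psi,\\
[a(f)^*,b(g)]\psi&=\int\ol{g(k)}\,b_k^*r_ka(k)\psi\,\Id\mu(k)-\int\ol{g(k)}f(k)r_k\psi\,\Id\mu(k).
\end{align*}
By \eqref{basic} and $0\le r_k\le\min\{1,\omega(k)\}$, each of the three terms on the right has norm
at most $|f|_*|g|_*\|\psi\|$. The commutator with $b(g)^*$ is estimated by taking adjoints.
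\end{proof}

We shall approximate $\theta^{1/2}$ by the bounded and boundedly invertible operators
\[
Y_\ve:=y_\ve(\theta),\qquad y_\ve(t):=t^{1/2}(1+\ve t)^{-1/2},\qquad\ve>0.
\]

\begin{lemma}\label{lem-comm}
Let $\ve>0$, $Y:=Y_\ve$, $f\in\HP$, $\phi\in\sF$, and $\psi\in\sN$. Whenever the norms of $f$ on the
right hand sides are finite,
\begin{align}
\|[\vp(f)-\beta(f),Y^n]\psi\|&\le2\|f\|\|Y^n\psi\|,\quad n\in\{1,2\},\label{c1}\\
\|[\vp(f),Y]\psi\|&\le2\|\omega^{1/2}f\|\|\psi\|,\label{c2}\\
|\SP{\phi}{[\vp(f),Y^2]\psi}|&\le\|\omega^{1/2}f\|\big(\|\phi\|\|Y\psi\|+\|Y\phi\|\|\psi\|\big),
\label{c3}\\
|\SP{\phi}{[\vp(f),Y^2]\psi}|&\le2\|(\omega+\omega^2)^{1/2}f\|\|Y\phi\|\|\psi\|.\label{c4}
\end{align}
\end{lemma}

\begin{proof}
Write $y:=y_\ve$ and $\omega=\omega(k)$. For $n\in\{1,2\}$, the function $y^n$ increases and
$y(t)^n/t$ decreases. Hence $\delta_n:=y(t+\omega)^n-y(t)^n$ satisfies
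\[
0\le\delta_n\le y(t)^n\omega/t,\qquad\delta_n\le y(t+\omega)^nr.
\]
The operator $c:=[a(f)-b(f),Y^n]$ has the symbol $\ol{f}(1-r)\delta_n$, and
$(1-r)\delta_n\le y(t)^nr\le y(t+\omega)^nr$. By \eqref{symb}, both $Y^{-n}c$ and $cY^{-n}$ have norm
at most $\|f\|$. This proves \eqref{c1}, since the commutator there equals $c-c^*$.

Likewise $[\vp(f),Y^n]=d_n-d_n^*$, where $d_n$ has the symbol $\ol{f}\delta_n$. Since
$y(t+\omega)r\le\omega^{1/2}r^{1/2}$, both $d_1$ and $d_2Y^{-1}$ have norm at most
$\|\omega^{1/2}f\|$. This gives \eqref{c2} and \eqref{c3}. Finally,
$y(t+\omega)\le(1+\omega)^{1/2}y(t)$ implies $\|Y^{-1}d_2\|\le\|(\omega+\omega^2)^{1/2}f\|$. Together
with the bound on $d_2Y^{-1}$ this gives \eqref{c4}.
\end{proof}

A similar splitting shows that field operators are almost diagonal with respect to the spectral
projections $\Pi_n:=1_{[2^n,2^{n+1})}(\theta)$, $n\in\NN_0$.

\begin{lemma}\label{lem-dyadic}
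There is a universal constant $C$ such that
\[
\|\vp(f)\psi\|^2\le C\sum_{n=0}^\infty\|\vp(f)\Pi_n\psi\|^2+C\|f\|^2\|\psi\|^2,
\quad f\in\HP,\ \psi\in\sN.
\]
\end{lemma}

\begin{proof}
Let $c$ have the symbol $\ol{f(k)}1_{\{\omega(k)>t\}}$. Since $r>1/2$ where $\omega(k)>t$, we have
$\|c\|\le2^{1/2}\|f\|$. Put $\vp_0:=\vp(f)-c-c^*$. The symbol of $\Pi_\ell(a(f)-c)\Pi_n$ vanishes unless
$n\in\{\ell,\ell+1\}$. Hence $\Pi_\ell\vp_0\Pi_n=0$ for $|\ell-n|>1$, and therefore
$\|\vp_0\psi\|^2\le3\sum_n\|\vp_0\Pi_n\psi\|^2$. The bound on $c$ allows us to replace $\vp_0$ by
$\vp(f)$ on both sides at the stated cost.
\end{proof}

\subsection{A Gaussian inequality}

\noindent
Let $\gamma$ be the standard Gaussian measure on $\RR^m$. We use the covariance identity
\begin{equation}\label{cov}
\int uv\,\Id\gamma-\int u\,\Id\gamma\int v\,\Id\gamma
=\int_0^1\!\!\iint\nabla u\big(t\xi+\sqrt{1-t^2}\,\xi'\big)\cdot\nabla v(\xi)\,
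\Id\gamma(\xi')\Id\gamma(\xi)\Id t,
\end{equation}
valid for real $u,v\in W^{1,2}(\RR^m,\gamma)$. It follows from the Hermite expansion; see also
\cite{BGH}. The next lemma is a variant of the inequalities studied in \cite{GLWY}. Its constants do
not depend on $m$.

\begin{lemma}\label{lem-gauss}
Let $\sigma,\omega_1,\dots,\omega_m>0$, let $P$ be a seminorm on $\RR^m$ with
$P(\xi)^2\le\sigma^2\sum_n\omega_n\xi_n^2$, and put $\bar P:=(\int P^2\Id\gamma)^{1/2}$. Then every
polynomial $\phi$ on $\RR^m$ with coefficients in a Hilbert space satisfies
\[
\int P^2\|\phi\|^2\Id\gamma\le6\bar P^2\int\|\phi\|^2\Id\gamma
+20\sigma^2\int\sum_{n=1}^m\omega_n\|\partial_n\phi\|^2\Id\gamma.
\]
\end{lemma}

\begin{proof}
Call the three integrals $I^2$, $J^2$, and $E^2$, in this order. We apply \eqref{cov} to $u=P^2$ and
$v=\|\phi\|^2$. The derivative of $P$ in a direction $e\in\RR^m$ has modulus at most $P(e)$. Hence the
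integrand in \eqref{cov} is at most
\[
2\big(P(\xi)+P(\xi')\big)P(\nabla v(\xi))\le4\sigma\big(P(\xi)+P(\xi')\big)\|\phi(\xi)\|
\Big(\sum_n\omega_n\|\partial_n\phi(\xi)\|^2\Big)^{1/2}.
\]
Thus $I^2\le\bar P^2J^2+4\sigma(I+\bar PJ)E\le I^2/2+3\bar P^2J^2+10\sigma^2E^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of the operators and diamagnetic inequalities}\label{sec-ham}

\noindent
The following assumptions hold in the rest of the article. We have
$\V{A}\in L^2_\loc(\Lambda,\RR^\nu)$, $\G\in L^2_\loc(\Lambda,\HP^\nu)$, and $V=V_+-V_-$ with locally
integrable $V_\pm$. Here $V_+\ge0$ is scalar, and the values of $V_-$ are Hermitian
$s\times s$-matrices whose norm $|V_-|$ satisfies
\begin{equation}\label{KLMN}
\int_\Lambda|V_-||f|^2\le a_0\int_\Lambda\Big(\frac12|\nabla f|^2+V_+|f|^2\Big)+b_0\|f\|^2,
\quad f\in C_0^\infty(\Lambda),
\end{equation}
for some $a_0\in(0,1)$ and $b_0\ge0$. Adding a constant to $V_+$, which changes none of the domains
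below, we arrange that $b_0=0$ and $V_+\ge1/(1-a_0)$.

On $\sC:=C_0^\infty(\Lambda,\CC^s)\otimes\fdom(\Id\Gamma(1+\omega))$ we define the symmetric operators
\[
w_j:=-i\partial_{x_j}-A_j,\qquad v_j:=w_j-\vp(G_j),\qquad j\in\{1,\dots,\nu\},
\]
and we use the same letters for their closures. For measurable $F:\Lambda\to\HP$, the symbol $\vp(F)$
denotes the self-adjoint direct integral of the operators $\vp(F_{\V{x}})$, and $\beta(F)$ is defined
likewise. For $\Psi\in\sC$, let
\begin{align*}
\ft_+^\G[\Psi]&:=\frac12\|\V{v}\Psi\|^2+\|V_+^{1/2}\Psi\|^2,\qquad
\ft^\G[\Psi]:=\ft_+^\G[\Psi]-\int_\Lambda\SP{\Psi}{V_-\Psi}_\sK,\\
\fq^\G[\Psi]&:=\ft^\G[\Psi]+\|\Hf^{1/2}\Psi\|^2.
\end{align*}
We also need the Schr\"odinger forms
\begin{align*}
\fs[f]&:=\frac12\|\V{w}f\|^2+\int_\Lambda\SP{f}{Vf}_{\CC^s},&&f\in C_0^\infty(\Lambda,\CC^s),\\
\fs_0[f]&:=\frac12\|\nabla f\|^2+\int_\Lambda V_0|f|^2,\quad V_0:=V_+-|V_-|,&&f\in C_0^\infty(\Lambda).
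\end{align*}

Let $\Psi\in\sC$, $\tau>0$, and $Z:=(\tau^2+\|\Psi\|_\sK^2)^{1/2}$. Then
$Z-\tau\in C_0^\infty(\Lambda)$ and $0\le Z-\tau\le\|\Psi\|_\sK$. Since
$A_j(\V{x})+\vp(G_{j,\V{x}})$ is symmetric,
\begin{equation}\label{dia0}
\partial_{x_j}Z=Z^{-1}\Re\SP{\Psi}{iv_j\Psi}_\sK,\qquad|\partial_{x_j}Z|\le\|v_j\Psi\|_\sK;
\end{equation}
compare \cite[Thm.~3.5]{M17}. Inserting $Z-\tau$ into \eqref{KLMN} and letting $\tau\downarrow0$, we get
\begin{equation}\label{comp}
\|\Psi\|^2\le(1-a_0)\ft_+^\G[\Psi]\le\ft^\G[\Psi]\le2\ft_+^\G[\Psi].
\end{equation}
The same argument applies to $\fs$ and $\fs_0$. Hence all these forms are closable, and we keep their
names for the closures. The self-adjoint operators representing $\fq^\G$, $\ft^\G$, $\fs$, and $\fs_0$
are denoted by $H^\G$, $T^\G$, $S$, and $S_0$. All of them are $\ge1$, and $H^\G$ is the
Dirichlet-Pauli-Fierz operator of \cite{M17}. Since closed non-negative forms are weakly lower
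semi-continuous, \eqref{dia0} also shows that
\begin{equation}\label{dia1}
\|\Psi\|_\sK\in\fdom(S_0),\qquad\fs_0\big[\|\Psi\|_\sK\big]\le(1-a_0)^{-1}\ft^\G[\Psi],
\qquad\Psi\in\fdom(T^\G).
\end{equation}

The uncoupled operator is $H^0=S+\Hf$ with domain $\dom(S)\cap\dom(\Hf)$ in $\sH$. The tensor product
of a core for $S$ and a core for $\Hf$ is a core for $H^0$, and
\begin{equation}\label{free}
\|S\Psi\|+\|\theta\Psi\|+\|\theta^{1/2}\V{w}\Psi\|\le C\|H^0\Psi\|,\quad\Psi\in\dom(H^0);
\end{equation}
see \cite[Lem.~5.1 and Rem.~5.8]{M17}.

We write $q=\Div\G$, if $q\in L^1_\loc(\Lambda,\HP)$ and
$\int\SP{\nabla\eta}{\G}=-\int\SP{\eta}{q}$ for all $\eta\in C_0^\infty(\Lambda)\otimes\HP$.
If $q\in L^2_\loc(\Lambda,\HP)$ and $B$ stands for $\vp$ or $\beta$, then
\begin{equation}\label{ibp}
\SP{\V{w}\Phi}{B(\G)\Psi}-\SP{B(\G)\Phi}{\V{w}\Psi}=-i\SP{B(q)\Phi}{\Psi},\quad\Phi,\Psi\in\sC.
\end{equation}
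Indeed, for $\Phi=f_1\phi$ and $\Psi=f_2\psi$ with scalar test functions $f_1,f_2$, the left hand side
is $i\int\nabla(\ol{f_1}f_2)\cdot\SP{\phi}{B(\G)\psi}$, and $g\mapsto\SP{\phi}{B(g)\psi}$ is the sum
of a bounded linear and a bounded anti-linear functional on $\HP$.

Diamagnetic inequalities for resolvents of Pauli-Fierz operators were obtained in \cite{M21}; see
\cite{HS} for the classical case. We need a version that includes $V_-$, and we prove it by the usual
argument.

\begin{lemma}\label{lem-dia}
Let $0\le U\in L^1_\loc(\Lambda)$, and let $H_U$ be defined like $H^\G$ with $V_++U$ in place of
$V_+$. Then $\|H_U^{-1}\Xi\|_\sK\le S_0^{-1}\|\Xi\|_\sK$ a.e. on $\Lambda$, for every $\Xi\in\sH$.
\end{lemma}

\begin{proof}
Let $\fq_U$ be the form of $H_U$, and let $\Psi_n\in\sC$ converge to $\Psi:=H_U^{-1}\Xi$ in its form
norm. Put $u_n:=\|\Psi_n\|_\sK$ and $u:=\|\Psi\|_\sK$. Fix $\tau>0$ and
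$0\le\eta\in C_0^\infty(\Lambda)$, and set $Z_n:=(\tau^2+u_n^2)^{1/2}$. By \eqref{dia0}, the vectors
$\Phi_n:=\eta Z_n^{-1}\Psi_n\in\sC$ are bounded in the form norm, and
\begin{align*}
\Re\SP{v_j\Phi_n}{v_j\Psi_n}_\sK
&=\partial_{x_j}\eta\,\partial_{x_j}Z_n+\eta Z_n^{-1}\big(\|v_j\Psi_n\|_\sK^2-(\partial_{x_j}Z_n)^2\big)\\
&\ge\partial_{x_j}\eta\,\partial_{x_j}Z_n.
\end{align*}
The contributions of $U$ and $\Hf$ to $\fq_U[\Phi_n,\Psi_n]$ are non-negative. Therefore
\begin{align*}
\int_\Lambda\Big(-\frac12Z_n\Delta\eta+V_0\eta\frac{u_n^2}{Z_n}\Big)
&\le\Re\fq_U[\Phi_n,\Psi_n]\\
&=\Re\SP{\Phi_n}{\Xi}+o(1)\le\int_\Lambda\eta\|\Xi\|_\sK+o(1).
\end{align*}
We have $u_n\to u$ in $L^2(\Lambda,(V_++|V_-|)\Id\V{x})$, and $Z_n$ and $u_n^2/Z_n$ are fixed Lipschitz
functions of $u_n$. Letting $n\to\infty$ and then $\tau\downarrow0$, we find $\fs_0[\eta,g]\le0$ for the
real function $g:=u-S_0^{-1}\|\Xi\|_\sK\in\fdom(S_0)$.

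Choose real $g_n\in C_0^\infty(\Lambda)$ converging to $g$ in $\fdom(S_0)$. Choose smooth functions
$\kappa_n$ that vanish on $(-\infty,0]$, satisfy $0\le\kappa_n'\le1$, and converge pointwise to
$t\mapsto\max\{t,0\}$. The non-negative test functions $\kappa_n(g_n)$ are bounded in $\fdom(S_0)$ and
converge to $g_+$ in $L^2(\Lambda)$, hence weakly in $\fdom(S_0)$. Thus
$\fs_0[g_+]=\fs_0[g_+,g]\le0$, that is, $g_+=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative bounds on the field energy}\label{sec-energy}

\noindent
In this section $\G=\G'+\G''+\G'''$ is a sum of three elements of $L^2_\loc(\Lambda,\HP^\nu)$, any of
which may be zero. The more decay a summand has at high frequencies, the more singular it may be in
$\V{x}$. We assume that $\G'''$ has a weak divergence, and we define functions on $\Lambda$ by
\begin{align*}
g_1&:=\|(\omega+\omega^2)^{1/2}\G'\|_{\HP^\nu},&g_2&:=\|\omega^{1/2}\G''\|_{\HP^\nu},\\
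g_3&:=\|\Div\G'''\|_\HP,&\rho&:=1+\|\G'''\|_{\HP^\nu}.
\end{align*}
We further assume that, for some $c_0<\infty$,
\begin{equation}\label{hyp4}
g_1,g_3\in L^2_\loc(\Lambda),\qquad\rho\in L^\infty(\Lambda),\qquad
\|g_2f\|^2\le c_0\fs_0[f],\quad f\in\fdom(S_0).
\end{equation}
Let $\sX\subset\fdom(H^\G)$ be the completion of $\sC$ in the norm
$(\fq^\G[\Psi]+\|g_1\Psi\|^2)^{1/2}$. By \eqref{comp}, \eqref{dia1}, and \eqref{hyp4}, an equivalent
norm on $\sX$ is given by
\[
L[\Psi]^2:=\fq^\G[\Psi]+\|\rho\V{v}\Psi\|^2+\|\rho\theta^{1/2}\Psi\|^2+\|\rho(\rho+g_1+g_2)\Psi\|^2.
\]
The weight $\rho$ is included so that the constant in the next proposition does not depend on
$\|\rho\|_\infty$. This will be needed in Sect.~\ref{sec-dom}.

\begin{proposition}\label{prop-key}
Assume \eqref{hyp4} and let $\ve>0$. Then $Y_\ve$ maps $\sX$ continuously into itself. For all
$\Psi\in\sX$ with $g_3\Psi\in\sH$,
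\begin{equation}\label{key}
\ft^\G[Y_\ve\Psi]+\|Y_\ve^2\Psi\|^2\le2\Re\fq^\G[Y_\ve^2\Psi,\Psi]+C\big(L[\Psi]^2+\|g_3\Psi\|^2\big),
\end{equation}
where $C$ depends only on $\nu$, $a_0$, and $c_0$.
\end{proposition}

\begin{proof}
Write $Y:=Y_\ve$ and $L:=L[\Psi]$, and denote the left hand side of \eqref{key} by $M^2$. We put
$\V{\beta}:=\beta(\G''')$ and
\[
\tilde{\V{v}}:=\V{v}+\V{\beta}=\V{w}-\vp(\G')-\vp(\G'')-\big(\vp(\G''')-\beta(\G''')\big).
\]
Then $\|\tilde{\V{v}}\Psi\|\le\|\rho\tilde{\V{v}}\Psi\|\le CL$ for $\Psi\in\sX$.

{\em Step 1.} We first estimate the error made in replacing $\V{v}$ by $\tilde{\V{v}}$. Since
$|G_j|_*\le\rho+g_1+g_2$, Lem.~\ref{lem-beta} and \eqref{ibp}, applied to $\G'''$, give
\begin{align*}
\big|\SP{\V{v}\Phi}{\V{\beta}\Psi}+i\SP{\beta(\Div\G''')\Phi}{\Psi}\big|
&\le|\SP{\V{\beta}\Phi}{\V{v}\Psi}|+C\|\Phi\|\|\rho(\rho+g_1+g_2)\Psi\|\\
&\le C\|\Phi\|L,
\end{align*}
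for all $\Phi,\Psi\in\sC$. For fixed $\Phi\in\sC$, this extends to $\Psi\in\sX$. If $g_3\Psi\in\sH$, it
follows that $|\SP{\V{v}\Phi}{\V{\beta}\Psi}|\le C\|\Phi\|(L+\|g_3\Psi\|)$, which in turn extends to
$\Phi\in\sX$. Moreover, $|\SP{\V{\beta}\Phi}{\tilde{\V{v}}\Psi}|\le C\|\Phi\|L$. Altogether,
\begin{equation}\label{step1}
|\SP{\tilde{\V{v}}\Phi}{\tilde{\V{v}}\Psi}-\SP{\V{v}\Phi}{\V{v}\Psi}|\le C\|\Phi\|(L+\|g_3\Psi\|),
\quad\Phi,\Psi\in\sX,\ g_3\Psi\in\sH.
\end{equation}

{\em Step 2.} Let $\Psi\in\sC$. The operator $Y$ leaves $\sC$ invariant and commutes with $\V{w}$.
Hence \eqref{c1} and \eqref{c2} imply
\begin{equation}\label{step2a}
\begin{split}
\|Y\tilde{\V{v}}\Psi-\V{v}Y\Psi\|&\le\|[\tilde{\V{v}},Y]\Psi\|+\|\V{\beta}Y\Psi\|\\
&\le C\big(\|(g_1+g_2)\Psi\|+\|\rho Y\Psi\|\big)\le CL.
\end{split}
\end{equation}
In particular, $\|\V{v}Y\Psi\|\le C(1+\ve^{-1/2})L$. As $Y$ is bounded and commutes with $\Hf$ and
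with functions of $\V{x}$, it is therefore continuous on $\sX$.

By \eqref{comp} and \eqref{step2a} we have $\|Y\tilde{\V{v}}\Psi\|\le C(M+L)$, and by \eqref{dia1} and
\eqref{hyp4} we have $\|g_2Y\Psi\|\le CM$. Applying \eqref{c4} to $\G'$, \eqref{c3} to $\G''$, and
\eqref{c1} to $\G'''$, we obtain
\begin{align*}
|\SP{[\tilde{\V{v}},Y^2]\Psi}{\tilde{\V{v}}\Psi}|
&\le C\|(g_1+g_2)\Psi\|\|Y\tilde{\V{v}}\Psi\|+C\|g_2Y\Psi\|\|\tilde{\V{v}}\Psi\|\\
&\quad+C\|Y^2\Psi\|\|\rho\tilde{\V{v}}\Psi\|\ \le\ C(M+L)L.
\end{align*}
Now $\SP{\tilde{\V{v}}Y^2\Psi}{\tilde{\V{v}}\Psi}
=\|Y\tilde{\V{v}}\Psi\|^2+\SP{[\tilde{\V{v}},Y^2]\Psi}{\tilde{\V{v}}\Psi}$. Using \eqref{step2a} once
more, we arrive at
\begin{equation}\label{step2b}
\big|\SP{\tilde{\V{v}}Y^2\Psi}{\tilde{\V{v}}\Psi}-\|\V{v}Y\Psi\|^2\big|\le C(M+L)L.
\end{equation}
Both sides are continuous on $\sX$, so \eqref{step2b} holds for all $\Psi\in\sX$.

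{\em Step 3.} Let $\Psi\in\sX$ with $g_3\Psi\in\sH$. Since $Y^2\le\theta$,
\[
\SP{\Hf^{1/2}Y^2\Psi}{\Hf^{1/2}\Psi}=\|\theta^{1/2}Y\Psi\|^2-\|Y\Psi\|^2\ge\|Y^2\Psi\|^2-L^2.
\]
The potential contributes the same amount to $\fq^\G[Y^2\Psi,\Psi]$ as to $\ft^\G[Y\Psi]$. Thus
\eqref{step1} with $\Phi=Y^2\Psi$ and \eqref{step2b} yield
\[
\Re\fq^\G[Y^2\Psi,\Psi]\ge M^2-C(M+L)(L+\|g_3\Psi\|)\ge\frac12M^2-C(L^2+\|g_3\Psi\|^2).\qedhere
\]
\end{proof}

The relative bounds in the next theorem may be arbitrarily large.

\begin{theorem}\label{thm-sep}
Assume \eqref{hyp4}, and suppose that the multiplication operators $g_1$ and $g_3$ are $S_0$-bounded.
Then $\dom(H^\G)=\dom(T^\G)\cap\dom(\Hf)$ and $H^\G=T^\G+\Hf$. Every $\Psi\in\dom(H^\G)$ satisfies
$\theta^{1/2}\Psi\in\fdom(T^\G)$ and
\begin{equation}\label{sepbd}
\|T^\G\Psi\|^2+\ft^\G[\theta^{1/2}\Psi]+\|\theta\Psi\|^2\le C\|H^\G\Psi\|^2.
\end{equation}
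\end{theorem}

\begin{proof}
Let $\Psi\in\dom(H^\G)$ and $\Xi:=H^\G\Psi$. For $\delta>0$ and $U:=\delta g_1^2$, the operator $H_U$
of Lem.~\ref{lem-dia} has the form domain $\sX$. The vector $\Psi_\delta:=H_U^{-1}\Xi$ satisfies
\begin{equation}\label{weakeq}
\fq^\G[\Phi,\Psi_\delta]+\delta\SP{g_1\Phi}{g_1\Psi_\delta}=\SP{\Phi}{\Xi},\quad\Phi\in\sX.
\end{equation}
Hence $\fq^\G[\Psi_\delta]\le\|\Xi\|^2$, and Lem.~\ref{lem-dia} gives
$\|(g_1+g_3)\Psi_\delta\|\le\|(g_1+g_3)S_0^{-1}\|\|\Xi\|$. Consequently
$L[\Psi_\delta]+\|g_3\Psi_\delta\|\le C\|\Xi\|$, uniformly in $\delta$. The choice
$\Phi=Y_\ve^2\Psi_\delta$ in \eqref{weakeq} shows that
$\Re\fq^\G[Y_\ve^2\Psi_\delta,\Psi_\delta]\le\|Y_\ve^2\Psi_\delta\|\|\Xi\|$. Now \eqref{key} implies
\begin{equation}\label{unif}
\ft^\G[Y_\ve\Psi_\delta]+\|Y_\ve^2\Psi_\delta\|^2\le C\|\Xi\|^2,\quad\ve,\delta>0.
\end{equation}
For $\Phi\in\sC$, we have $\fq^\G[\Phi,\Psi_\delta-\Psi]=-\delta\SP{g_1\Phi}{g_1\Psi_\delta}\to0$ as
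$\delta\downarrow0$. Thus $\Psi_\delta\to\Psi$ weakly in $\fdom(H^\G)$, hence weakly in $\sH$. By weak
lower semi-continuity, \eqref{unif} holds with $\Psi$ in place of $\Psi_\delta$. Letting
$\ve\downarrow0$, we first get $\Psi\in\dom(\theta)$, then $\theta^{1/2}\Psi\in\fdom(T^\G)$, and the
bounds on the last two terms on the left of \eqref{sepbd}.

Finally, $\ft^\G[\Phi,\Psi]=\SP{\Phi}{\Xi-\Hf\Psi}$ for all $\Phi$ in the form core $\sC$. Hence
$\Psi\in\dom(T^\G)$ and $T^\G\Psi=\Xi-\Hf\Psi$, which completes the proof of \eqref{sepbd}. The
symmetric operator $T^\G+\Hf$ thus extends the self-adjoint operator $H^\G$, so the two are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearly coupled fields}\label{sec-linear}

\noindent
We call an exponent $p\in[2,\infty)$ \emph{admissible}, if
\[
\epsilon_p(\lambda):=\sup\big\{\|u(S+\lambda)^{-1}\|:\,u\in L^p_\un(\Lambda),\ \|u\|_{L^p_\un}\le1\big\}
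\xrightarrow{\;\lambda\to\infty\;}0.
\]
In this case $\epsilon_p$ is finite and non-increasing on $[0,\infty)$. For all $\Lambda$, $\V{A}$, and
$V$, every finite $p>2$ with $p\ge\nu$ is admissible. Indeed, by the diamagnetic inequality, the
extension of $|f|$ by zero has $W^{1,2}(\RR^\nu)$-norm at most $C\fs[f]^{1/2}$. The H\"older and
Sobolev inequalities on the cubes $Q_z$ then give
\begin{equation}\label{sob}
\|uf\|^2\le C\|u\|_{L^p_\un}^2\fs[f],\qquad f\in\fdom(S),\ p>2,\ p\ge\nu.
\end{equation}

The next proposition shows that relative boundedness of a linearly coupled field can be decided on
coherent states. The function $q$ need not be a divergence here.

\begin{proposition}\label{prop-linear}
Let $p$ be admissible and $q\in L^p_\un(\Lambda,\HP)$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\vp(q)$ is infinitesimally $H^0$-bounded.
\item[{\rm(b)}] $\vp(q)$ is $H^0$-bounded.
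\item[{\rm(c)}] $q$ satisfies \eqref{DIV} for some $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $f\in\dom(S)$ and $h\in\fdom(\omega)$ be non-zero. By
homogeneity we may suppose that $\|\omega^{1/2}h\|^2=E:=\|Sf\|/\|f\|$. Then we have to show that
$\|\SP{h}{q}f\|\le C\|Sf\|$. Put $h':=1_{\{\omega\le E\}}h$. Since $\|h-h'\|\le1$,
\[
\|\SP{h-h'}{q}f\|\le\big\|\|q\|_\HP f\big\|=\|\vp(q)(f\otimes\Omega)\|\le C\|Sf\|.
\]
By \eqref{coh2}, $\|\Hf\zeta(h')\|^2\le2E^2$. Hence \eqref{coh1} gives
\[
\|2\Re\SP{h'}{q}f\|\le\|\vp(q)(f\otimes\zeta(h'))\|\le C(\|Sf\|+E\|f\|)=2C\|Sf\|.
\]
The same holds for $ih'$ in place of $h'$, and (c) follows.

In the rest of the proof we assume (c) and derive (a). Neither statement changes if $\omega$ is
rounded down to the nearest power of $2$. We may therefore assume that $\HP$ has a finite or countable
orthonormal basis $(e_n)$ with $\omega e_n=\omega_ne_n$. Let $\sP$ be the span of $\Omega$ and all
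vectors $a(e_{n_1})^*\cdots a(e_{n_\ell})^*\Omega$. These are eigenvectors of $\theta$. Thus
$\dom(S)\otimes\sP$ is a core for $H^0$, and it is invariant under the projections $\Pi_n$.

{\em Step 1.} We claim that, for all $\Psi\in\dom(S)\otimes\sP$ and $\lambda\ge1$,
\begin{equation}\label{fixedscale}
\|\vp(q)\Psi\|^2\le C\epsilon_p(\lambda)^2\|(S+\lambda)\Psi\|^2
+C\lambda^{-1}\|(S+\lambda)\Hf^{1/2}\Psi\|^2.
\end{equation}
Write $q=q'+iq''$, where $q'$ and $q''$ have real coefficients in the basis $(e_n)$. Both belong to
$L^p_\un(\Lambda,\HP)$, and both satisfy \eqref{DIV} for all real linear combinations $h$ of the $e_n$.
The unitary $e^{i\pi\Id\Gamma(1)/2}$ transforms $\vp(q'')$ into $\vp(iq'')$, preserves $\sP$, and
commutes with $S$ and $\Hf$. Hence it suffices to prove \eqref{fixedscale} when all
$\alpha_n(\V{x}):=\SP{e_n}{q_{\V{x}}}$ are real, using \eqref{DIV} only for such $h$.

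By Fatou's lemma we may further replace $q$ by $\sum_{n\le m}\alpha_ne_n$, as long as our constants do
not depend on $m$. We take $m$ so large that $\Psi$ involves only $e_1,\dots,e_m$. In the Schr\"odinger
representation the Fock space over these modes is $L^2(\RR^m,\gamma)$, with $\vp(e_n)=\xi_n$ and
$a(e_n)=\partial_n$. Thus $\Psi$ is a $\dom(S)$-valued polynomial, $\vp(q)$ is multiplication by
$\alpha(\V{x})\cdot\xi$, and the form of $\Hf$ is the last integral in Lem.~\ref{lem-gauss}.

For $z\in\ZZ^\nu$, consider the seminorm
\[
P_z(\xi):=\big\|1_{Q_z}(\alpha\cdot\xi)(S+\lambda)^{-1}\big\|,\quad\xi\in\RR^m.
\]
Since $\|Sf\|\|f\|\le\lambda^{-1}\|(S+\lambda)f\|^2$, the bound \eqref{DIV} implies
$P_z(\xi)^2\le C\lambda^{-1}\sum_n\omega_n\xi_n^2$. On the other hand, $\alpha(\V{x})\cdot\xi$ is a
centered Gaussian variable with variance at most $\|q_{\V{x}}\|^2$. Therefore
\[
\int P_z^2\,\Id\gamma\le\epsilon_p(\lambda)^2
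\Big(\int_{\Lambda\cap Q_z}\int|\alpha(\V{x})\cdot\xi|^p\,\Id\gamma(\xi)\Id\V{x}\Big)^{2/p}
\le C\epsilon_p(\lambda)^2\|q\|_{L^p_\un}^2.
\]
Fix a real $\vt\in C_0^\infty(\RR^\nu)$ with $\vt=1$ on $(-1,2)^\nu$, and put $\vt_z:=\vt(\cdot-z)$.
Multiplication by $\vt_z$ preserves $\fdom(S)$ and $\dom(S)$, and
$[S,\vt_z]f=-i\nabla\vt_z\cdot\V{w}f-\frac12(\Delta\vt_z)f$. Hence
\begin{equation}\label{loc}
\sum_z\|(S+\lambda)\vt_zf\|^2\le C\|(S+\lambda)f\|^2,\quad f\in\dom(S),\ \lambda\ge1.
\end{equation}
Lem.~\ref{lem-gauss}, applied to $\phi=(S+\lambda)\vt_z\Psi$, now gives
\begin{align*}
\|1_{Q_z}\vp(q)\Psi\|^2&\le\int P_z(\xi)^2\|(S+\lambda)\vt_z\Psi(\xi)\|^2\Id\gamma(\xi)\\
&\le C\epsilon_p(\lambda)^2\|(S+\lambda)\vt_z\Psi\|^2
+C\lambda^{-1}\|(S+\lambda)\vt_z\Hf^{1/2}\Psi\|^2.
\end{align*}
Summing over $z$ with the help of \eqref{loc}, we obtain \eqref{fixedscale}.

{\em Step 2.} We apply \eqref{fixedscale} to $\Pi_n\Psi$ with $2^n\lambda$ in place of $\lambda$. Since
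$2^n\le\theta<2^{n+1}$ on the range of $\Pi_n$,
\[
\|\vp(q)\Pi_n\Psi\|^2\le C\big(\epsilon_p(\lambda)^2+\lambda^{-1}\big)\|\Pi_n(S+\lambda\theta)\Psi\|^2.
\]
Moreover, $\|\|q\|_\HP\Psi\|\le C\epsilon_p(\lambda)\|(S+\lambda)\Psi\|$. Thus Lem.~\ref{lem-dyadic}
yields
\[
\|\vp(q)\Psi\|^2\le C\big(\epsilon_p(\lambda)^2+\lambda^{-1}\big)\|(S+\lambda\theta)\Psi\|^2,
\quad\lambda\ge1.
\]
This extends to $\dom(H^0)$, because $\vp(q)$ is closed. Hence, for every $\delta>0$, there is a
constant $C_\delta$ with
\begin{equation}\label{small}
\|\vp(q)\Psi\|\le\delta\|S\Psi\|+C_\delta\|\theta\Psi\|,\quad\Psi\in\dom(H^0).
\end{equation}
This is (a) in the sense of the convention stated next.
\end{proof}

\noindent{\bf Convention for field operators.}
For a field operator, ``infinitesimally $H^0$-bounded'' in Prop.~\ref{prop-linear}(a) means exactly
\eqref{small}: the coefficient of $\|S\Psi\|$ is arbitrarily small, while that of $\|\theta\Psi\|$ may
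be large. This is weaker than relative bound zero, which \eqref{DIV} does not provide. It is enough for
our purposes, because Prop.~\ref{prop-key} controls $\|\theta\Psi\|$ separately. Below we refer only to
\eqref{small}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Domain and cores of the Dirichlet-Pauli-Fierz operator}\label{sec-dom}

\noindent
We first show that \eqref{IR} is necessary for every $\G\in L^2_\loc(\Lambda,\HP^\nu)$.

\begin{lemma}\label{lem-nec}
If one of the domains $\dom(H^\G)$ and $\dom(H^0)$ contains the other, then \eqref{IR} holds.
\end{lemma}

\begin{proof}
By the closed graph theorem and the operator monotonicity of the square root, we have
$\fq^\G\le C\fq^0$ on $\sC$ or $\fq^0\le C\fq^\G$ on $\sC$. Let $f\in C_0^\infty(\Lambda,\CC^s)$,
$\V{\xi}\in\RR^\nu$, and $h\in\fdom(\omega)$. Put $\V{A}_h(\V{x}):=2\Re\SP{h}{\G_{\V{x}}}$ and
$\Psi_t(\V{x}):=e^{it\V{\xi}\cdot\V{x}}f(\V{x})\otimes\zeta(th)$. Then $\Psi_t\in\sC$. By \eqref{coh1},
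the norm of $\V{v}\Psi_t-t(\V{\xi}-\V{A}_h)\Psi_t$ is bounded in $t$. With \eqref{coh2} we get
\[
\lim_{t\to\infty}\frac{2}{t^2}\fq^\G[\Psi_t]
=\int_\Lambda\big(|\V{\xi}-\V{A}_h|^2+2\|\omega^{1/2}h\|^2\big)|f|^2,
\]
and the same formula holds for $\fq^0$ with $\V{A}_h=0$. Since $f$ is arbitrary, we obtain, in the
first and in the second case respectively,
\begin{align*}
|\V{\xi}-\V{A}_h(\V{x})|^2&\le C\big(|\V{\xi}|^2+2\|\omega^{1/2}h\|^2\big),\\
|\V{\xi}|^2&\le C\big(|\V{\xi}-\V{A}_h(\V{x})|^2+2\|\omega^{1/2}h\|^2\big),
\end{align*}
for a.e. $\V{x}$. By separability of $\RR^\nu\times\fdom(\omega)$, the exceptional null set can be
chosen independently of $(\V{\xi},h)$. For $\V{x}$ outside it, take $\V{\xi}=0$ in the first case and
$\V{\xi}=\V{A}_h(\V{x})$ in the second. After multiplying $h$ by a phase, we find
$|\SP{h}{G_{j,\V{x}}}|\le C\|\omega^{1/2}h\|$ for all $h\in\fdom(\omega)$. Now choose
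$h=1_{\{\omega\ge1/n\}}\omega^{-1}G_{j,\V{x}}$ and let $n\to\infty$.
\end{proof}

We can now prove the main theorem. Its two hypotheses are satisfied under \eqref{hypbdd}.

\begin{theorem}\label{thm-main}
Let $\Lambda$, $\V{A}$, $V$, and $\G$ be as in Sect.~\ref{sec-ham}. Assume:
\begin{enumerate}
\item[{\rm(H1)}] For some $\kappa\ge0$ and $\varrho:=\|1_{\{\omega>\kappa\}}\G\|_{\HP^\nu}$, the
operators $\varrho^2$ and $\varrho w_1,\dots,\varrho w_\nu$ are infinitesimally $S$-bounded.
\item[{\rm(H2)}] $\G$ has a weak divergence $q\in L^p_\un(\Lambda,\HP)$, for some admissible $p$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\dom(H^\G)=\dom(H^0)$.
\item[{\rm(b)}] $\dom(H^0)\subset\dom(H^\G)$.
\item[{\rm(c)}] The conditions \eqref{IR} and \eqref{DIV} hold.
\end{enumerate}
In this case $H^\G$ and $H^0$ have equivalent graph norms and the same cores.
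\end{theorem}

\begin{proof}
It is trivial that (a) implies (b), and the last assertion follows from (a) and the closed graph
theorem. By Lem.~\ref{lem-nec} we may assume \eqref{IR} in the whole proof.

{\em Step 1.} We compute $H^\G$ on the core $\sD:=\dom(S)\otimes\dom(\Id\Gamma(1+\omega))$ of $H^0$.
Put $\rho:=1+\|\G\|_{\HP^\nu}$. By \eqref{IR} we have $\rho\le C+\varrho$, so $\rho^2$ and $\rho w_j$
are infinitesimally $S$-bounded. By (H2), so is $\|q\|_\HP$. These bounds carry over to $\sF$-valued
functions by expansion in an orthonormal basis. Set
\[
R[\Psi]:=\|\rho\V{w}\Psi\|+\|\rho^2\Psi\|+\|\rho\theta^{1/2}\Psi\|+\big\|\|q\|_\HP\Psi\big\|.
\]
Since $\|\rho\theta^{1/2}\Psi\|^2\le\|\rho^2\Psi\|\|\theta\Psi\|$, we have, for every $\delta>0$,
\begin{equation}\label{Rsmall}
R[\Psi]\le\delta\|H^0\Psi\|+C_\delta\|\Psi\|,\quad\Psi\in\sD.
\end{equation}

Let $t\in[0,1]$, $n\in\NN\cup\{\infty\}$, and $\tG:=t1_{\{\omega\le n\}}\G$, so that
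$\tilde q:=\Div\tG=t1_{\{\omega\le n\}}q$. All constants below are independent of $t$ and $n$, and
$\V{v}$ refers to $\tG$. By \eqref{IR} and \eqref{rb1},
\begin{equation}\label{pt}
\|\vp(\tilde G_{j,\V{x}})\psi\|\le C\|\Hf^{1/2}\psi\|+\rho(\V{x})\|\psi\|,\quad\text{a.e. $\V{x}$.}
\end{equation}
Being infinitesimally $S$-bounded, $\rho^2$ is infinitesimally form bounded with respect to $S$
\cite[Thm.~X.18]{RS}. Hence \eqref{comp} and \eqref{pt} show that $\fq^\tG$ and $\fq^0$ define
equivalent norms on $\sC$. Thus $\fdom(H^\tG)=\fdom(H^0)$, and $\V{v}=\V{w}-\vp(\tG)$ on this space.
Furthermore, \eqref{ibp} with $B=\vp$ extends to $\Phi\in\sC$ and $\Psi\in\fdom(H^0)$.

For $\Psi\in\sD$, put
\[
K^\tG\Psi:=\sum_{j=1}^\nu\Big(-\vp(\tilde G_j)w_j\Psi+\frac12\vp(\tilde G_j)^2\Psi\Big).
\]
By \eqref{rb2} and \eqref{pt},
\begin{equation}\label{Kbd}
\|K^\tG\Psi\|\le C\big(\|\theta^{1/2}\V{w}\Psi\|+\|\theta\Psi\|+R[\Psi]\big).
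\end{equation}
Also $\vp(\tilde q)\Psi\in\sH$, by (H2) and \eqref{rb1} with $\omega=1$. Expanding
$\fq^\tG[\Phi,\Psi]$ for $\Phi\in\sC$ and using \eqref{ibp}, we conclude that $\sD\subset\dom(H^\tG)$
and
\begin{equation}\label{rep}
H^\tG\Psi=H^0\Psi+K^\tG\Psi+\frac{i}{2}\vp(\tilde q)\Psi,\quad\Psi\in\sD.
\end{equation}

{\em Step 2.} Assume (b). Then $H^\G$ is $H^0$-bounded by the closed graph theorem, and $K^\G$ is
$H^0$-bounded on $\sD$ by \eqref{free}, \eqref{Rsmall}, and \eqref{Kbd}. By \eqref{rep}, the closed
operator $\vp(q)$ is $H^0$-bounded on the core $\sD$, hence on $\dom(H^0)$. Prop.~\ref{prop-linear}
gives \eqref{DIV}, so (c) holds.

{\em Step 3.} We show that
\begin{equation}\label{apriori0}
\|\theta\Psi\|+\|\theta^{1/2}\V{w}\Psi\|\le C\big(\|H^\tG\Psi\|+R[\Psi]\big),\quad\Psi\in\sD.
\end{equation}
First let $n<\infty$. Then $\tG$ is bounded by \eqref{IR}. We apply Prop.~\ref{prop-key} to $\tG$ with
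$\G'=\G''=0$ and $\G'''=\tG$, so that $\sX=\fdom(H^\tG)\supset\sD$. Since
$\fq^\tG[\Psi]\le\|H^\tG\Psi\|^2$, the bound \eqref{pt} shows that
$L[\Psi]+\|g_3\Psi\|\le C(\|H^\tG\Psi\|+R[\Psi])$. Moreover,
$|\fq^\tG[Y_\ve^2\Psi,\Psi]|\le\|Y_\ve^2\Psi\|\|H^\tG\Psi\|$. Hence \eqref{key} gives
\[
\|\V{v}Y_\ve\Psi\|+\|Y_\ve^2\Psi\|\le C\big(\|H^\tG\Psi\|+R[\Psi]\big),\quad\ve>0.
\]
By \eqref{pt} again,
$\|Y_\ve\V{w}\Psi\|=\|\V{w}Y_\ve\Psi\|\le\|\V{v}Y_\ve\Psi\|+C\|\theta\Psi\|+CR[\Psi]$. Letting
$\ve\downarrow0$, we obtain \eqref{apriori0}.

As $n\to\infty$, the right hand side of \eqref{rep} converges to $H^{t\G}\Psi$. This follows from
dominated convergence, with majorants provided by $R[\Psi]<\infty$ on $\sD$ and by \eqref{rb1} and
\eqref{rb2} with $\omega=1$. Thus \eqref{apriori0} holds for $n=\infty$ as well.

{\em Step 4.} Assume (c), and let $n=\infty$. By Prop.~\ref{prop-linear}, the bound \eqref{small} is
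available. We use it with $\delta=1$, noting that $\|S\Psi\|\le\|H^0\Psi\|$. Together with \eqref{Kbd},
\eqref{rep}, and \eqref{apriori0}, it gives
\begin{align*}
\|H^0\Psi\|&\le\|H^{t\G}\Psi\|+\|K^{t\G}\Psi\|+\frac12\|H^0\Psi\|+C\|\theta\Psi\|\\
&\le\frac12\|H^0\Psi\|+C\big(\|H^{t\G}\Psi\|+R[\Psi]\big),\qquad\Psi\in\sD.
\end{align*}
We absorb $R[\Psi]$ by means of \eqref{Rsmall} and $\|\Psi\|\le\|H^{t\G}\Psi\|$, and get
\begin{equation}\label{apriori}
\|H^0\Psi\|\le C\|H^{t\G}\Psi\|,\quad\Psi\in\sD,\ t\in[0,1].
\end{equation}

All terms in \eqref{rep} are $H^0$-bounded and $H^{t\G}$ is closed. Hence
$\dom(H^0)\subset\dom(H^{t\G})$, and \eqref{apriori} extends to $\dom(H^0)$. The bounded operators
$B_t:=H^{t\G}(H^0)^{-1}$ form a quadratic polynomial in $t$ and satisfy $\|B_t\Xi\|\ge\|\Xi\|/C$. By
the Neumann series, there is $\delta>0$ such that bijectivity of $B_t$ implies that of $B_{t'}$, for
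all $t,t'\in[0,1]$ with $|t-t'|\le\delta$. Since $B_0$ is the identity, $B_1$ is bijective. Thus the
injective operator $H^\G$ maps $\dom(H^0)$ onto $\sH$, which proves (a).
\end{proof}

The following special case already contains \cite[Thm.~5.7]{M17}.

\begin{corollary}\label{cor-main}
Let $\G\in L^\infty(\Lambda,\fdom(\omega^{-1})^\nu)$ have a weak divergence
$q\in L^p_\un(\Lambda,\fdom(\omega^{-1}))$, where $p>2$ and $p\ge\nu$. Then $\dom(H^\G)=\dom(H^0)$.
\end{corollary}

\begin{proof}
We may take $p$ finite. Then (H1), (H2), and \eqref{IR} hold. The bound \eqref{DIV} follows from
$|\SP{h}{q}|\le\|\omega^{1/2}h\|\|\omega^{-1/2}q\|_\HP$, \eqref{sob}, and $\fs[f]\le\|Sf\|\|f\|$.
\end{proof}

In the next theorem nothing is assumed about $\G$ beyond what is needed to define $H^\G$. For
$0<\ell\le1$, we put $m_\ell(u):=\sup_{\V{y}\in\RR^\nu}\int_{\V{y}+[0,\ell]^\nu}|u|^2$.

\begin{theorem}\label{thm-R3}
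Let $\Lambda=\RR^\nu$ with $\nu\le3$, $\V{A}=0$, $V_+,|V_-|\in L^2_\un(\RR^\nu)$, and
$\G\in L^2_\loc(\RR^\nu,\HP^\nu)$. Then each of the relations $\dom(H^\G)=\dom(H^0)$ and
$\dom(H^0)\subset\dom(H^\G)$ holds if and only if the following three conditions are satisfied:
\begin{enumerate}
\item[{\rm(1)}] $\G\in L^4_\un(\RR^\nu,\HP^\nu)$ and $\omega^{-1/2}\G\in L^\infty(\RR^\nu,\HP^\nu)$.
\item[{\rm(2)}] $\G$ has a weak divergence $q\in L^2_\un(\RR^\nu,\HP)$.
\item[{\rm(3)}] There is a constant $C$ such that
$m_\ell(\SP{h}{q})\le C\ell^{\nu-2}\|\omega^{1/2}h\|^2$, for all $h\in\fdom(\omega)$ and $0<\ell\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1.} Tile $\RR^\nu$ by cubes of side $\ell$ and use the rescaled embedding of $W^{2,2}$ into
$L^\infty$ on each of them. This gives
\begin{equation}\label{tile}
\|uf\|^2\le Cm_\ell(u)\big(\ell^{-\nu}\|f\|^2+\ell^{4-\nu}\|f\|_{W^{2,2}}^2\big),\quad0<\ell\le1.
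\end{equation}
Hence all functions in $L^2_\un$ are infinitesimally $\Delta$-bounded, and
$\dom(S)=W^{2,2}(\RR^\nu,\CC^s)$. The choice $\ell=\lambda^{-1/2}$ shows that $p=2$ is admissible, so
(2) implies (H2). If $\G\in L^4_\un$, then $\|\G\|_{\HP^\nu}^2$ is infinitesimally $\Delta$-bounded in
the operator sense and in the form sense. Applying the form bound to $\partial_{x_j}f$, we obtain (H1)
with $\kappa=0$.

Next, (3) is equivalent to \eqref{DIV}; multiplier characterizations of Morrey spaces of this kind are
known from \cite{LR}. If (3) holds, then \eqref{DIV} follows from \eqref{tile} with
$\ell^2=\|f\|/\|Sf\|$. Conversely, let $f(\V{x}):=\vt((\V{x}-\V{y})/\ell)e$, with $\vt$ as in the proof
of Prop.~\ref{prop-linear} and a unit vector $e\in\CC^s$. Then $\|Sf\|\|f\|\le C\ell^{\nu-2}$, so
\eqref{DIV} implies (3).

{\em Step 2.} In view of Step~1 and Thm.~\ref{thm-main}, it remains to show that
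$\dom(H^0)\subset\dom(H^\G)$ implies $\G\in L^4_\un$ and (2). Put $\Psi_z:=\vt_z\,e\otimes\Omega$ and
$Q_z':=z+(-1,2)^\nu$. By the closed graph theorem, $\|(H^\G-H^0)\Psi_z\|\le C$ uniformly in $z$. Recall
that $\vt_z=1$ on $Q_z'$. Comparing boson numbers, we find
\begin{align*}
(\fq^\G-\fq^0)[\eta\,e\otimes\Omega,\Psi_z]&=\frac12\int\ol{\eta}\,\|\G\|_{\HP^\nu}^2,
&&\eta\in C_0^\infty(Q_z'),\\
(\fq^\G-\fq^0)[e\otimes a(\eta)^*\Omega,\Psi_z]&=-\frac{i}{2}\int\SP{\nabla\eta}{\G},
&&\eta\in C_0^\infty(Q_z')\otimes\fdom(\omega).
\end{align*}
Both left hand sides are bounded in modulus by $C\|\eta\|_{L^2}$. The first identity shows that
$\G\in L^4_\un$. By the second and the Riesz representation theorem, $\G$ has a weak divergence on each
$Q_z'$, with uniformly bounded norm in $L^2(Q_z',\HP)$. These local divergences agree on overlaps, and
a partition of unity gives (2).
\end{proof}

\begin{remark}\label{rem-Zeeman}
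{\em Zeeman terms.} Classical Zeeman terms are included in $V_-$. Let $\sigma$ be a Hermitian
$s\times s$-matrix, let $F:\Lambda\to\fdom(\omega^{-1})$ be measurable, and suppose that
$u^2:=\|F\|^2_{\fdom(\omega^{-1})}$ is infinitesimally form bounded with respect to $S_0$. By
\eqref{rb1} and \eqref{dia1},
\[
\|\vp(F)\Psi\|^2\le C\|u\theta^{1/2}\Psi\|^2
\le\delta\,\ft^\G[\theta^{1/2}\Psi]+C_\delta\|\theta\Psi\|\|\Psi\|,\quad\delta>0.
\]
In the situation of Thm.~\ref{thm-sep}, it follows from \eqref{sepbd} that $\sigma\vp(F)$ has relative
$H^\G$-bound zero. This applies in particular to $\G=0$, and hence to every $\G$ with
$\dom(H^\G)=\dom(H^0)$. By the Kato-Rellich theorem, finitely many such terms can be added in all these
cases without changing the domain or the cores.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec-ex}

\subsection{Coupling functions of quantum electrodynamics}

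\noindent
For $N$ particles in $\RR^3$, a one-particle coupling function $\G$ is replaced by
$\G^N:=(\G_{\V{x}_1},\dots,\G_{\V{x}_N})$.

\begin{example}\label{ex-standard}
Let $\cM=\RR^3\times\{1,2\}$, $\omega(\V{k},\lambda)=|\V{k}|$, and
\[
\G_{\V{x}}(\V{k},\lambda)=|\V{k}|^{-1/2}\chi(\V{k})e^{-i\V{k}\cdot\V{x}}\V{\ve}_\lambda(\V{k}),
\]
with orthonormal polarization vectors $\V{\ve}_\lambda(\V{k})\perp\V{k}$. We assume that
$\int|\chi|^2|\V{k}|^{-1}\Id\V{k}<\infty$, which just says that $\G_{\V{x}}\in\HP^3$. Then $\G^N$ is
bounded and divergence free. Let $\Lambda\subset\RR^{3N}$, $\V{A}$, and $V$ be as in
Sect.~\ref{sec-ham}. By Thm.~\ref{thm-main},
\[
\dom(H^{\G^N})=\dom(H^0)\quad\Longleftrightarrow\quad\int|\chi|^2|\V{k}|^{-2}\Id\V{k}<\infty.
\]
In addition to this condition, \cite{M17} requires $\int|\chi|^2\Id\V{k}<\infty$, and
\cite{HH,Hir02,Kus} require $\int|\chi|^2|\V{k}|\Id\V{k}<\infty$. For $\chi=(1+|\V{k}|)^{-\alpha}$,
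these results need $\alpha>3/2$ and $\alpha>2$, respectively. We cover the whole range $\alpha>1$ in
which the operator is defined. (A quantized Zeeman term with the same cutoff is defined only for
$\alpha>2$.)
\end{example}

\begin{example}\label{ex-cavity}
Let $\Lambda_1\subset\RR^3$ be open. Let $\V{E}_n\in L^2(\Lambda_1,\CC^3)$ be normalized modes with
frequencies $0<\omega(1)\le\omega(2)\le\dots$, for instance the electric eigenmodes of a cavity. We
take $\HP=\ell^2(\NN)$, $\Lambda=\Lambda_1^N$, and
\[
\G_{\V{x}}(n)=\chi_n\omega(n)^{-1/2}\V{E}_n(\V{x}),\qquad\sum_n(1+\omega(n))|\chi_n|^2<\infty.
\]
Then $g:=\|(\omega+\omega^2)^{1/2}\G\|_{\HP^3}$ belongs to $L^2(\Lambda_1)$. After extension by zero,
$\sum_ig(\V{x}_i)$ is therefore bounded relative to the Laplacian on $\RR^{3N}$.

Suppose that $|V_-|\le W$, where $W$ has $\frac12\Delta$-bound less than one on $\RR^{3N}$, as Coulomb
potentials do. Schr\"odinger semigroups are monotone in the domain and in the potential. Hence
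$|(S_0+\lambda)^{-1}f|\le(-\frac12\Delta-W+\lambda)^{-1}|f|$ for large $\lambda$, and
$\sum_ig(\V{x}_i)$ is $S_0$-bounded. Thm.~\ref{thm-sep} with $\G'=\G^N$ yields
\[
\dom(H^{\G^N})=\dom(T^{\G^N})\cap\dom(\Hf).
\]
No regularity of $\partial\Lambda_1$ or of the modes has been used. If
$\sum_n|\chi_n|^2\|\V{E}_n\|_{L^3}^2<\infty$, then Sobolev's inequality allows us to take $\G''=\G^N$
instead, and every $V$ satisfying \eqref{KLMN} is covered. On the other hand, suppose that one mode
with $\chi_n\ne0$ is unbounded. Then, by Lem.~\ref{lem-nec}, neither of the domains $\dom(H^{\G^N})$
and $\dom(H^0)$ contains the other.
\end{example}

\subsection{Two sharp thresholds}

\noindent
In the last two examples $\HP=\ell^2(\NN)$, $\V{A}=0$, and $V$ is constant.

\begin{example}
Let $\Lambda=\RR$, $\omega(n)=n^{-4}$, and $G_x(n)=n^{-2-\alpha}e^{inx}$ with $\alpha>1/2$. Then
$G\in L^\infty(\RR,\fdom(\omega^{-1}+\omega))$ and $q\in L^\infty(\RR,\HP)$. For $\nu=1$, Condition~(3)
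of Thm.~\ref{thm-R3} has to be checked only for $\ell=1$. By periodicity and Parseval's identity it
reads $\sum_nn^{-2-2\alpha}|h(n)|^2\le C\sum_nn^{-4}|h(n)|^2$. Hence $\dom(H^G)=\dom(H^0)$ if and only
if $\alpha\ge1$. The range $\alpha<1$ shows that \eqref{DIV} does not follow from \eqref{IR} and
\eqref{hypbdd}. For $1\le\alpha\le3/2$, the domains agree although $q_x\notin\fdom(\omega^{-1})$ for
every $x$.
\end{example}

\begin{example}
Let $\Lambda=\RR^3$, and let $\V{E}\ne0$ be a smooth, divergence free vector field supported in
$\{1<|\V{x}|<2\}$. Put $\omega(n)=4^n$ and $\G_{\V{x}}(n)=2^{\alpha n}\V{E}(2^n\V{x})$ with
$0<\alpha\le1$. The functions $\V{E}(2^n\cdot)$ have disjoint supports. Hence $\G$ is unbounded and
square-integrable, $q=0$, \eqref{IR} holds, and $\int\|\G\|^4$ is a positive multiple of
$\sum_n2^{(4\alpha-3)n}$. By Thm.~\ref{thm-R3}, $\dom(H^\G)=\dom(H^0)$ if and only if $\alpha<3/4$.
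\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BGH} S.G.~Bobkov, F.~G\"otze, and C.~Houdr\'e. On Gaussian and Bernoulli covariance
representations. {\em Bernoulli} {\bf 7} (2001), 439--451.

\bibitem{Bony} J.-M.~Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux
d\'eriv\'ees partielles non lin\'eaires. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 14} (1981), 209--246.

\bibitem{CFO} M.~Correggi, M.~Falconi, and M.~Olivieri. Magnetic Schr\"odinger operators as the
quasi-classical limit of Pauli-Fierz-type models. {\em J. Spectr. Theory} {\bf 9} (2019), 1287--1325.

\bibitem{CD} M.~Costabel and M.~Dauge. Singularities of electromagnetic fields in polyhedral domains.
{\em Arch. Ration. Mech. Anal.} {\bf 151} (2000), 221--276.

\bibitem{Fal} M.~Falconi. Self-adjointness criterion for operators in Fock spaces.
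{\em Math. Phys. Anal. Geom.} {\bf 18} (2015), Art.~2.

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu, and N.~Yao. Transportation-information inequalities for
Markov processes. {\em Probab. Theory Related Fields} {\bf 144} (2009), 669--695.

\bibitem{HH} D.~Hasler and I.~Herbst. On the self-adjointness and domain of Pauli-Fierz type
Hamiltonians. {\em Rev. Math. Phys.} {\bf 20} (2008), 787--800. arXiv:0707.1713.

\bibitem{Hir00} F.~Hiroshima. Essential self-adjointness of translation-invariant quantum field models
for arbitrary coupling constants. {\em Comm. Math. Phys.} {\bf 211} (2000), 585--613.

\bibitem{Hir02} F.~Hiroshima. Self-adjointness of the Pauli-Fierz Hamiltonian for arbitrary values of
coupling constants. {\em Ann. Henri Poincar\'e} {\bf 3} (2002), 171--201.

\bibitem{HS} D.~Hundertmark and B.~Simon. A diamagnetic inequality for semigroup differences.
{\em J. Reine Angew. Math.} {\bf 571} (2004), 107--130.

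\bibitem{Kus} V.~Ku{\ss}maul. Self-adjointness of the standard model of non-relativistic QED.
Preprint (2026). arXiv:2606.16947.

\bibitem{LR} P.G.~Lemari\'e-Rieusset. The Navier-Stokes equations in the critical Morrey-Campanato
space. {\em Rev. Mat. Iberoam.} {\bf 23} (2007), 897--930.

\bibitem{M17} O.~Matte. Pauli-Fierz type operators with singular electromagnetic potentials on general
domains. {\em Math. Phys. Anal. Geom.} {\bf 20} (2017). arXiv:1703.00404.

\bibitem{M21} O.~Matte. Feynman-Kac formulas for Dirichlet-Pauli-Fierz operators with singular
coefficients. {\em Integral Equations Operator Theory} {\bf 93} (2021). arXiv:1906.07616.

\bibitem{RS} M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics II: Fourier Analysis,
Self-Adjointness.} Academic Press, New York, 1975.

\end{thebibliography}

\end{document}
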